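\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{\bfseries Existence and Computation of Ordinal Maximin Fair Allocations\\ Under Gross-Substitutes Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the division of indivisible goods among $n$ agents under the ordinal relaxation of the maximin share. Each agent splits the goods into $d$ bundles and must receive the full value of the worst one. For matroid-rank valuations $d=n$ suffices, but this fails as soon as the goods carry weights. We prove that $d=6n-2$ suffices for all gross-substitutes valuations, a class that contains the weighted rank functions of arbitrary matroids. No value is lost, the bound is independent of the number of goods, and the allocation can be found in polynomial time with value queries. The result extends to unequal entitlements.

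We also determine what happens for general submodular valuations. There, no $d$ suffices for an exact guarantee. However, every agent can receive a $(1-\eps)$ fraction of her share with $d=\lceil(1+\ln(1/\eps))n\rceil$, and for large $n$ this bound is optimal up to a constant factor.
\end{abstract}

\section{Introduction}

A basic task in fair division is to identify a value that can be promised to every agent, whatever the preferences of the others. For indivisible goods, the standard candidate is the maximin share (MMS)~\cite{Bud11}. An agent splits the goods into $n$ bundles, one per participant, and her share is the largest value that she can secure for the worst bundle. This promise cannot always be kept, even when the valuations are additive~\cite{KPW18}.

Two relaxations have been studied in response. The \emph{cardinal} one gives each agent a fraction of her share. The \emph{ordinal} one, proposed by Budish~\cite{Bud11}, asks the agent to form $d>n$ bundles and gives her the full value of the worst of them, which is called her $1$-out-of-$d$ maximin share. An ordinal guarantee depends only on how the agent ranks bundles, and it is unaffected by the scale on which values are measured. For additive valuations, the bound on $d$ has been reduced from $2n-2$~\cite{AS22} to $\lfloor 3n/2\rfloor$~\cite{HSS22}, to $4\lceil n/3\rceil$~\cite{AGST24}, and to $n+O(\sqrt{n\log n})$~\cite{EG26}.

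Much less is known about exact guarantees when goods are substitutes. Barman and Verma~\cite{BV21} proved that $d=n$ suffices for matroid-rank valuations. They also showed that their theorem fails for two natural extensions, weighted rank functions and binary XOS functions. This raises a question: does an exact guarantee depend on the marginal values being binary, or does it follow from the underlying exchange structure?

The natural setting for this question is the class of gross-substitutes valuations~\cite{KC82}. It is the standard class for which Walrasian equilibria exist, and it is characterized by a matroid-like exchange axiom~\cite{FY03}. It contains additive, unit-demand, and assignment valuations, separable concave valuations over types of goods, and weighted rank functions~\cite{PL17}. To our knowledge, no bound on $d$ in terms of $n$ alone was known for this class, or even for weighted rank functions.

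Cardinal approximations do not yield such a bound. An agent may need one good from each of a very large number of categories, with no use for a second one. Her share then does not decrease as $d$ grows, as long as the categories have at least $d$ goods, and missing a single category leaves her below it.

\paragraph{Our Contributions.} We prove that, under gross-substitutes valuations, every agent can receive her $1$-out-of-$(6n-2)$ maximin share, and that such an allocation can be computed in polynomial time (Theorem~\ref{thm:gs}). More generally, each agent $i$ can receive her $1$-out-of-$d_i$ share whenever $\sum_i 1/d_i\le 1/6$. In particular, in an instance with $n$ agents, any chosen $\lfloor (n+2)/6\rfloor$ of them can be given their full maximin shares.

The algorithm begins by computing, for each agent, equilibrium prices in a market consisting of copies of that agent. These prices split her share into two parts. One part is her surplus at equilibrium, which she obtains exactly from a base of a certain matroid. The other part is additive, and she obtains it by picking expensive goods. The two tasks can be carried out with separate goods, because demanded sets have a linking property (Lemma~\ref{lem:demand}). The matroid union theorem, which is also the main tool of~\cite{BV21}, shows that reserving bases for everyone rules out only a few picks.

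The exchange structure is needed. For coverage valuations, which are nonnegative combinations of rank functions, and for binary XOS valuations, no choice of $d$ gives an exact guarantee (Theorem~\ref{thm:impossible}). Thus the two extensions considered in~\cite{BV21} behave very differently.

For general submodular valuations we determine the trade-off between the ordinal and the cardinal loss. Every agent can receive a $(1-\eps)$ fraction of her $1$-out-of-$d$ share once $d\ge(1+\ln(1/\eps))n$ (Theorem~\ref{thm:submodular}). Conversely, $d=\Omega(n\log(1/\eps))$ is necessary when $n$ is large (Theorem~\ref{thm:lower}). Neither positive result assumes that individual goods have small value.

We do not claim that the constant $6$ is optimal. Smaller values of $d$ are known for additive and for matroid-rank valuations, and our results do not improve the cardinal approximations known for $d=n$.

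\paragraph{Additional Related Work.} Cardinal guarantees for submodular valuations include the factors $1/3$~\cite{GHSSY18} and $10/27$~\cite{UF23}. For separable concave valuations, Chekuri et al.~\cite{CKKM24} obtain $1/2$ by rounding a market equilibrium. Rounding the multilinear extension loses at most one good per agent~\cite{CKMV25}, which is effective when goods are small. For XOS and subadditive valuations, see Li and Sun~\cite{LS26}. Christodoulou et al.~\cite{CCMS25} combine cardinal and ordinal relaxations for a small number of subadditive agents. Quantile shares~\cite{BFHN24,JMR26} are a different ordinal benchmark, defined through a random bundle.

Several of our ingredients are standard. The structure of demanded sets comes from the theory of generalized polymatroids~\cite{FT88,Mur03}. Our count of unavailable goods follows the usual analyses of round robin~\cite{AMNS17} and of the greedy algorithm under several matroid constraints~\cite{FNW78}. Davies et al.~\cite{DRZ20} use a dual matroid, in a similar spirit, to keep one assignment feasible while constructing another. The logarithmic potential in Section~\ref{sec:submodular} is familiar from submodular cover~\cite{Wol82}, and product instances like ours appear in lower bounds for chores~\cite{LWZ23}. Finally, Lemma~\ref{lem:step} amounts to an inequality on the layer densities of set families that have no pairwise disjoint representatives. Such inequalities go back to Kleitman~\cite{Kle68}; see Frankl and Kupavskii~\cite{FK19}. This one may well be known in that literature, and we claim no priority for it.

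\section{Notation and Preliminaries}\label{sec:prelim}

An instance $\langle[m],[n],\{v_i\}_{i=1}^n\rangle$ consists of goods $[m]$, agents $[n]$, and valuations $v_i:2^{[m]}\to\mathbb{R}_+$. All valuations are monotone and satisfy $v_i(\emptyset)=0$. We abbreviate $X\cup\{g\}$ to $X+g$ and $X\setminus\{g\}$ to $X-g$. For a vector $p\in\mathbb{R}^m$, we write $p(S)=\sum_{g\in S}p(g)$. In algorithmic statements, values are rational numbers of polynomial size and are accessed through value queries.

\paragraph{Allocations and Shares.} An allocation is a partition $(A_1,\dots,A_n)$ of $[m]$, in which agent $i$ receives $A_i$. By monotonicity, it suffices to construct pairwise disjoint bundles and then distribute the remaining goods arbitrarily. Let $\Pi_d$ be the set of partitions of $[m]$ into $d$ possibly empty bundles.

\begin{definition}
The \emph{$1$-out-of-$d$ maximin share} of agent $i$ is
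\[
\mu_i(d)\coloneqq\max_{(B_1,\dots,B_d)\in\Pi_d}\ \min_{j\in[d]}v_i(B_j).
\]
\end{definition}

The usual maximin share is $\mu_i(n)$. Using different numbers $d_i$ for different agents models unequal entitlements.

\paragraph{Valuation classes.} A valuation $v$ is \emph{submodular} if $v(A+g)-v(A)\ge v(B+g)-v(B)$ whenever $A\subseteq B$ and $g\notin B$. We use the exchange characterization of gross substitutes~\cite{FY03} as our definition.

\begin{definition}
A valuation $v$ is \emph{gross substitutes} if, for all $X,Y\subseteq[m]$ and $g\in X\setminus Y$,
\begin{equation}\label{eq:gs}
v(X)+v(Y)\le\max\Big\{v(X-g)+v(Y+g),\ \max_{h\in Y\setminus X}\big(v(X-g+h)+v(Y+g-h)\big)\Big\}.
\end{equation}
\end{definition}

\paragraph{Demand and equilibrium.} Given prices $p$, a set is \emph{demanded} if it maximizes $v(S)-p(S)$. The maximum is the \emph{surplus} of $v$ at $p$. We use the following known facts. Part (i) is the existence~\cite{KC82,GS99} and efficient computation~\cite{Mur03,PLW20} of a Walrasian equilibrium, applied to $k$ identical buyers. Unsold goods have price zero and can be added to any of the bundles. Part (ii) follows from the greedy algorithm for demand~\cite{PL17}, since fixing and deleting goods preserves~\eqref{eq:gs}.

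\begin{lemma}[\cite{KC82,GS99,Mur03,PLW20,PL17}]\label{lem:equilibrium}
Let $v$ be a monotone gross-substitutes valuation.
\begin{enumerate}
\item[(i)] For every $k\ge1$, there are prices $p\in\mathbb{R}_+^m$ at which $[m]$ can be partitioned into $k$ demanded sets. Such prices can be computed in time polynomial in $m$ and $k$.
\item[(ii)] Given prices $p$ and sets $U\subseteq W$, one can maximize $v(S)-p(S)$ over $U\subseteq S\subseteq W$ in polynomial time.
\end{enumerate}
\end{lemma}

\paragraph{Matroids.} We follow~\cite{Sch03}. All matroids have ground set $[m]$, and we write $U\in\mathcal M$ when $U$ is independent in $\mathcal M$. Let $r$ be the rank function of $\mathcal M$. A set $W$ is \emph{spanning} if $r(W)=r([m])$, and a \emph{base} is an independent spanning set. The \emph{span} of an independent set $U$ consists of $U$ and all goods $g$ for which $U+g$ is dependent. It has rank $|U|$. Consequently,
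\begin{equation}\label{eq:span}
\text{if $r(Z)\ge |Z|/c$ for all $Z$, then the span of an independent set $U$ has at most $c|U|$ goods.}
\end{equation}
A set $Z$ is independent in the \emph{dual} of $\mathcal M$ iff $[m]\setminus Z$ is spanning in $\mathcal M$. The rank function of the dual is
\begin{equation}\label{eq:dual}
r^*(Z)=|Z|+r([m]\setminus Z)-r([m]).
\end{equation}

\paragraph{Matroid union.} The independent sets of the \emph{union} of matroids $\N_1,\dots,\N_n$ are the sets $K_1\cup\dots\cup K_n$ with $K_i\in\N_i$.

\begin{lemma}[{\cite[Chapter 42]{Sch03}}]\label{lem:union}
The union of matroids with rank functions $\rho_1,\dots,\rho_n$ is a matroid with rank function
\[
\widehat\rho(W)=\min_{T\subseteq W}\Big(|W\setminus T|+\sum_{i=1}^n\rho_i(T)\Big).
\]
Given independence oracles, a largest independent subset of $W$, together with its partition into sets $K_i\in\N_i$, can be found in polynomial time.
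\end{lemma}

\paragraph{The structure of demanded sets.} The next lemma collects known properties of generalized matroids~\cite{FT88,Mur03}. Appendix~\ref{app:demand} derives them directly from~\eqref{eq:gs}.

\begin{lemma}\label{lem:demand}
Let $\D$ be the family of demanded sets of a gross-substitutes valuation at prices $p$.
\begin{enumerate}
\item[(a)] The sets contained in some member of $\D$ are the independent sets of a matroid $\I$.
\item[(b)] The sets containing some member of $\D$ are the spanning sets of a matroid $\N$.
\item[(c)] If $U\subseteq W$, $U$ is independent in $\I$, and $W$ is spanning in $\N$, then some $S\in\D$ satisfies $U\subseteq S\subseteq W$.
\end{enumerate}
\end{lemma}

We refer to (c) as the linking property.

\section{Ordinal Maximin Share Guarantee for Gross-Substitutes Valuations}\label{sec:gs}

In this section we analyze Algorithm~\ref{alg:gs}. Its input includes positive integers $d_1,\dots,d_n$. Throughout the section we set $k_i\coloneqq\lceil d_i/3\rceil$ and assume that
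\begin{equation}\label{eq:assumption}
\sum_{i=1}^n\frac1{k_i}\le\frac12 .
\end{equation}
Note that $k_i\ge2$ and $d_i\ge3k_i-2$.

\begin{algorithm}[ht]
\caption{\textsc{OrdinalGS}}\label{alg:gs}
\textbf{Input:} An instance with gross-substitutes valuations, and integers $d_i$ satisfying~\eqref{eq:assumption}.\\
\textbf{Output:} Disjoint bundles $A_1,\dots,A_n$ with $v_i(A_i)\ge\mu_i(d_i)$ for all $i$.
\begin{algorithmic}[1]
\STATE For each $i$, compute prices $p_i\ge0$ at which $[m]$ splits into $k_i$ sets demanded by agent $i$
\STATE Let $\I_i$ and $\N_i$ be the matroids given by Lemma~\ref{lem:demand} for $v_i$ and $p_i$
\STATE Let $\R$ be the dual of the union of $\N_1,\dots,\N_n$
\STATE Initialize $U_i=\emptyset$ for all $i$, and write $U=\bigcup_iU_i$ throughout
\FOR{each pair $(i,t)\in[n]\times[m]$, in nondecreasing order of $tk_i$}
\STATE Call a good $g\notin U$ \emph{available} if $U_i+g\in\I_i$ and $U+g\in\R$
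\STATE If some good is available, add an available good of largest price $p_i(g)$ to $U_i$
\ENDFOR
\STATE Find pairwise disjoint sets $K_1,\dots,K_n\subseteq[m]\setminus U$ such that $K_i$ is a base of $\N_i$ \label{line:bases}
\STATE \textbf{return} $A_i=U_i\cup K_i$ for all $i$
\end{algorithmic}
\end{algorithm}

Each agent has her own price vector, which depends only on her valuation and on $d_i$. No payments are made. When all the $d_i$ are equal, the loop is a round robin, with two restrictions on the picks. The matroid $\I_i$ ensures that agent $i$ derives the full price of her picks as additional value. The matroid $\R$ ensures that Line~\ref{line:bases} remains feasible.

Let $\beta_i$ be the surplus of $v_i$ at $p_i$. Then
\begin{equation}\label{eq:linear}
v_i(B)\le\beta_i+p_i(B)\quad\text{for all }B\subseteq[m],\text{ with equality if $B$ is demanded.}
\end{equation}
We will show that agent $i$ receives value at least $\beta_i+p_i(U_i)$, and that each of her $d_i$-partitions has a bundle of price at most $p_i(U_i)$.

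The first lemma shows that both matroids have large rank on every set. It is the step that uses the matroid union theorem.

\begin{lemma}\label{lem:rank}
The following hold for every $Z\subseteq[m]$.
\begin{enumerate}
\item[(a)] The rank of $Z$ in $\I_i$ is at least $|Z|/k_i$.
\item[(b)] $Z\in\R$ iff $[m]\setminus Z$ contains pairwise disjoint bases of $\N_1,\dots,\N_n$.
\item[(c)] The rank of $Z$ in $\R$ is at least $|Z|/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each agent $i$, fix a partition of $[m]$ into $k_i$ demanded sets. Each of these sets is independent in $\I_i$ and spanning in $\N_i$. One of them contains at least $|Z|/k_i$ goods of $Z$, which proves (a).

Let $\rho_i$ be the rank function of $\N_i$, and let $T\subseteq[m]$. One of the $k_i$ demanded sets, say $S$, satisfies $|S\setminus T|\le|[m]\setminus T|/k_i$. Since $\rho_i([m])=\rho_i(S)\le\rho_i(T)+|S\setminus T|$, summing over the agents and using~\eqref{eq:assumption} gives
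\[
\sum_{i=1}^n\rho_i(T)\ \ge\ \sum_{i=1}^n\rho_i([m])-\frac{|[m]\setminus T|}{2}.
\]
Now put $W=[m]\setminus Z$. For $T\subseteq W$ we have $|[m]\setminus T|=|Z|+|W\setminus T|$. Lemma~\ref{lem:union} therefore yields
\begin{equation}\label{eq:unionrank}
\widehat\rho(W)\ \ge\ \min_{T\subseteq W}\Big(|W\setminus T|+\sum_{i=1}^n\rho_i([m])-\frac{|Z|+|W\setminus T|}{2}\Big)\ =\ \sum_{i=1}^n\rho_i([m])-\frac{|Z|}{2}.
\end{equation}
The rank of the union never exceeds $\sum_i\rho_i([m])$. Taking $Z=\emptyset$ in~\eqref{eq:unionrank} thus shows that $\widehat\rho([m])=\sum_i\rho_i([m])$. Hence a set is spanning in the union iff it contains pairwise disjoint bases of the $\N_i$, which proves (b). Finally, \eqref{eq:dual} and~\eqref{eq:unionrank} show that the rank of $Z$ in $\R$ is at least $|Z|-|Z|/2$. This proves (c).
\end{proof}

The next lemma compares the picks of an agent with an arbitrary partition.

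\begin{lemma}\label{lem:price}
At the end of the loop, for every agent $i$, every partition of $[m]$ into $d_i$ bundles has a bundle $B$ with $p_i(B)\le p_i(U_i)$.
\end{lemma}

\begin{proof}
Fix $i$ and write $k=k_i$. List the goods so that their prices under $p_i$ are $q_1\ge q_2\ge\dots\ge q_m$, and put $q_j=0$ for $j>m$.

Consider the start of iteration $(i,t)$. This iteration and all the earlier ones are pairs $(j,s)$ with $sk_j\le tk$. By~\eqref{eq:assumption}, there are at most $\sum_j tk/k_j\le tk/2$ such pairs. Therefore
\[
|U|\le \frac{tk}{2}-1\qquad\text{and}\qquad|U_i|\le t-1 .
\]
The loop maintains $U\in\R$ and $U_i\in\I_i$. A good that is not available lies in the span of $U$ in $\R$, or in the span of $U_i$ in $\I_i$. By Lemma~\ref{lem:rank} and~\eqref{eq:span}, the number of such goods is at most
\[
2|U|+k|U_i|\ \le\ (2t-1)k-2 .
\]
Put $j_t=(2t-1)k-1$, which is at least $1$. If $j_t\le m$, one of the first $j_t$ goods in the list is available, so $p_i(U_i)$ increases by at least $q_{j_t}$ in this iteration. If $j_t>m$, then $q_{j_t}=0$ and the same conclusion holds trivially. We also have $j_t>m$ for all $t>m$.

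The indices $j_t$ start at $k-1$ and are spaced $2k$ apart. As the sequence $q$ is nonincreasing,
\begin{equation}\label{eq:picks}
p_i(U_i)\ \ge\ \sum_{t\ge1}q_{j_t}\ \ge\ \frac1{2k}\sum_{j\ge k-1}q_j .
\end{equation}

In any partition into $d_i$ bundles, at least $d_i-(k-2)\ge2k$ bundles avoid the first $k-2$ goods of the list. The total price of these bundles is at most $\sum_{j\ge k-1}q_j$. By~\eqref{eq:picks}, the cheapest of them has price at most $p_i(U_i)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:gs}
Every instance with $n$ agents and gross-substitutes valuations has an allocation with $v_i(A_i)\ge\mu_i(6n-2)$ for all $i$. More generally, if positive integers $d_1,\dots,d_n$ satisfy $\sum_i1/d_i\le1/6$, then there is an allocation with $v_i(A_i)\ge\mu_i(d_i)$ for all $i$. In both cases the allocation can be computed in polynomial time.
\end{theorem}

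\begin{proof}
Condition~\eqref{eq:assumption} holds in both cases: in the first $k_i=2n$, and in the second $1/k_i\le3/d_i$. Run Algorithm~\ref{alg:gs}. The loop ends with $U\in\R$, so the bases in Line~\ref{line:bases} exist by Lemma~\ref{lem:rank}(b). The bundles $A_i=U_i\cup K_i$ are pairwise disjoint.

Fix an agent $i$. The set $U_i$ is independent in $\I_i$. Its superset $A_i$ is spanning in $\N_i$, since it contains $K_i$. By the linking property, there is a demanded set $S$ with $U_i\subseteq S\subseteq A_i$. Monotonicity, \eqref{eq:linear}, and the nonnegativity of the prices give
\[
v_i(A_i)\ \ge\ v_i(S)\ =\ \beta_i+p_i(S)\ \ge\ \beta_i+p_i(U_i).
\]
Apply Lemma~\ref{lem:price} to a partition that attains $\mu_i(d_i)$, and let $B$ be the resulting bundle. Using~\eqref{eq:linear} again,
\[
\beta_i+p_i(U_i)\ \ge\ \beta_i+p_i(B)\ \ge\ v_i(B)\ \ge\ \mu_i(d_i).
\]

It remains to bound the running time. An agent with $d_i>m$ has $\mu_i(d_i)=0$ and can be discarded in advance, which preserves~\eqref{eq:assumption}. So we may assume $k_i\le m$, and Lemma~\ref{lem:equilibrium} computes $p_i$ and $\beta_i$ in polynomial time.

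A set $X$ is independent in $\I_i$ iff the maximum of $v_i(S)-p_i(S)$ over $S\supseteq X$ equals $\beta_i$. It is spanning in $\N_i$ iff the maximum over $S\subseteq X$ equals $\beta_i$. Both tests take polynomial time by Lemma~\ref{lem:equilibrium}(ii). The second test is an independence oracle for the dual of $\N_i$, so the greedy algorithm and~\eqref{eq:dual} give the rank function of $\N_i$. Lemma~\ref{lem:union} then allows us to test membership in $\R$ and to carry out Line~\ref{line:bases}. The loop has $nm$ iterations, and the shares $\mu_i(d_i)$ are never computed.
\end{proof}

We end the section by showing that the theorem extends neither to submodular nor to binary XOS valuations, however large $d$ is. A \emph{coverage} valuation assigns to $S$ the probability that $S$ meets a random set of goods, drawn from a fixed distribution. Such valuations are submodular. A \emph{binary XOS} valuation has the form $\max_{F\in\mathcal F}|S\cap F|$ for a family of sets $\mathcal F$.

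\begin{theorem}\label{thm:impossible}
For all $n\ge2$ and $d\ge1$, there is an instance with coverage valuations in which every allocation gives at most one agent her $1$-out-of-$d$ maximin share. The same is true for binary XOS valuations.
\end{theorem}

\begin{proof}
Let the goods be the points of $[d]^n$, and put $B_{ij}=\{x\in[d]^n:x_i=j\}$. For each $i$, the sets $B_{i1},\dots,B_{id}$ partition the goods. Define
\begin{equation}\label{eq:coverage}
v_i(S)=1-\prod_{j=1}^d\Big(1-\frac{|S\cap B_{ij}|}{d^{\,n-1}}\Big).
\end{equation}
This is the probability that $S$ meets a set formed by drawing one good uniformly from each $B_{ij}$, independently. We have $\mu_i(d)=1$, and $v_i(S)=1$ only if $S$ contains some $B_{ij}$. Since $B_{ij}$ and $B_{i'j'}$ intersect whenever $i\ne i'$, at most one agent attains her share. The same argument applies to the valuations $\max_j|S\cap B_{ij}|$, whose shares equal $d^{\,n-1}$.
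\end{proof}

\section{Ordinal Maximin Share Guarantee for Submodular Valuations}\label{sec:submodular}

By Theorem~\ref{thm:impossible}, submodular agents must give up some value. This section shows that the loss decreases exponentially in $d/n$, and no faster.

For a threshold $\theta$ and disjoint sets $A,Q\subseteq[m]$, add the goods of $Q$ to $A$ one at a time in a uniformly random order. Let $\tau$ be the number of goods added when $v_i$ first reaches $\theta$. Thus $\tau=0$ if $v_i(A)\ge\theta$, and we set $\tau=|Q|+1$ if $v_i(A\cup Q)<\theta$. Write $T_i(\theta,A,Q)=\mathbb{E}[\tau]$. Given thresholds $\theta_1,\dots,\theta_n$, define the potential
\[
\Phi(A_1,\dots,A_n;Q)\coloneqq\sum_{i=1}^nT_i(\theta_i,A_i,Q).
\]

Algorithm~\ref{alg:sub} allocates one good at a time while keeping the potential at most the number of remaining goods. The function $\theta\mapsto T_i(\theta,\emptyset,[m])$ is nondecreasing and left-continuous. It equals $0$ at $\theta=0$ and $m+1$ for $\theta>v_i([m])$, so the thresholds in Line~\ref{line:thresholds} are well defined.

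\begin{algorithm}[ht]
\caption{\textsc{OrdinalSubmodular}}\label{alg:sub}
\textbf{Input:} An instance with submodular valuations, and positive integers $d_1,\dots,d_n$.\\
\textbf{Output:} Disjoint bundles $A_1,\dots,A_n$.
\begin{algorithmic}[1]
\STATE For each $i$, set $c_i=m\cdot(1/d_i)\big/\sum_j(1/d_j)$
\STATE For each $i$, let $\theta_i$ be the largest number with $T_i(\theta_i,\emptyset,[m])\le c_i$ \label{line:thresholds}
\STATE Initialize $A_i=\emptyset$ for all $i$, and $Q=[m]$
\WHILE{some agent $i$ has $v_i(A_i)<\theta_i$}
\STATE Move from $Q$ to $A_i$ a good that minimizes the resulting value of $\Phi$
\ENDWHILE
\STATE \textbf{return} $(A_1,\dots,A_n)$
\end{algorithmic}
\end{algorithm}

The first lemma uses only monotonicity.

\begin{lemma}\label{lem:step}
Suppose that $\Phi<|Q|+1$ and $v_i(A_i)<\theta_i$. Then $Q\ne\emptyset$, and moving a uniformly random good of $Q$ to $A_i$ decreases $\Phi$ by exactly $1$ in expectation.
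\end{lemma}

\begin{proof}
Each term of $\Phi$ is smaller than $|Q|+1$, so $v_j(A_j\cup Q)\ge\theta_j$ for every agent $j$. Applying this to $i$ shows that $Q\neq\emptyset$. Let $g$ be a uniformly random good of $Q$.

For agent $i$, regard $g$ as the \emph{first} good of the random order of $Q$. Since $1\le\tau\le|Q|$, we get
\[
\mathbb{E}_g\,T_i(\theta_i,A_i+g,Q-g)=T_i(\theta_i,A_i,Q)-1 .
\]
For an agent $j\ne i$, regard $g$ as the \emph{last} good of the order. If her hitting time is less than $|Q|$, deleting $g$ does not change it. If it equals $|Q|$, then her threshold cannot be reached without $g$, and the new hitting time is $|Q-g|+1=|Q|$ by convention. Hence
\[
\mathbb{E}_g\,T_j(\theta_j,A_j,Q-g)=T_j(\theta_j,A_j,Q).
\]
Adding these identities proves the lemma.
\end{proof}

The second lemma relates hitting times to maximin shares.

\begin{lemma}\label{lem:hitting}
If $v_i$ is submodular and $\eps\in(0,1)$, then
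\[
T_i\big((1-\eps)\mu_i(d),\emptyset,[m]\big)\le\frac md\Big(1+\ln\frac1\eps\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\mu_i(d)>0$, and scale $v=v_i$ so that $\mu_i(d)=1$. Fix a partition into $d$ bundles, each of value at least $1$. Define
\[
\Psi(A)=\begin{cases}1+\ln\dfrac{1-v(A)}{\eps}&\text{if }v(A)<1-\eps,\\[4pt]0&\text{otherwise.}\end{cases}
\]
The function $\Psi$ does not increase when goods are added. We claim that, for every $A$ with $v(A)<1-\eps$ and every bundle $B$ of the partition,
\begin{equation}\label{eq:drop}
\sum_{g\in B\setminus A}\big(\Psi(A)-\Psi(A+g)\big)\ge1 .
\end{equation}
If some $g\in B\setminus A$ has $v(A+g)\ge1-\eps$, then its term alone equals $\Psi(A)>1$. Otherwise, the inequality $-\ln(1-x)\ge x$ shows that the term of $g$ is at least $\frac{v(A+g)-v(A)}{1-v(A)}$. By submodularity, the numerators sum to at least $v(A\cup B)-v(A)\ge1-v(A)$. This proves~\eqref{eq:drop}.

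Sum~\eqref{eq:drop} over the $d$ bundles. It follows that, as long as the threshold has not been reached, the next good of the random order decreases $\Psi$ by at least $d/m$ in conditional expectation. The threshold is reached within $m$ steps, and the total decrease is $\Psi(\emptyset)=1+\ln(1/\eps)$. Therefore $(d/m)\,\mathbb{E}[\tau]\le1+\ln(1/\eps)$.
\end{proof}

\begin{theorem}\label{thm:submodular}
Let $\eps\in(0,1)$, and let positive integers $d_1,\dots,d_n$ satisfy $\big(1+\ln\frac1\eps\big)\sum_i1/d_i\le1$. Every instance with submodular valuations has an allocation with $v_i(A_i)\ge(1-\eps)\mu_i(d_i)$ for all $i$. A randomized polynomial-time algorithm finds one with probability at least $1-2^{-m}$.
\end{theorem}

\begin{proof}
The hypothesis gives $c_i\ge\frac m{d_i}(1+\ln\frac1\eps)$, so $\theta_i\ge(1-\eps)\mu_i(d_i)$ by Lemma~\ref{lem:hitting}. Initially $\Phi\le\sum_ic_i=m=|Q|$. By Lemma~\ref{lem:step}, whenever the loop condition holds, a good can be moved, and the best move preserves the inequality $\Phi\le|Q|$. The loop therefore stops after at most $m$ iterations, with $v_i(A_i)\ge\theta_i$ for all $i$. Appendix~\ref{app:sampling} replaces the expectations by sample averages.
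\end{proof}

The next theorem shows that the logarithmic factor is needed. If $\eps<e^{-12C}$ and $n\ge64C$, then $d=Cn$ does not suffice, regardless of running time.

\begin{theorem}\label{thm:lower}
Let $C$ be a positive integer, $n\ge64C$, and $d=Cn$. There is an instance with coverage valuations in which every allocation gives some agent $i$ at most $(1-e^{-12C})\mu_i(d)$, where $\mu_i(d)=1$.
\end{theorem}

\begin{proof}
Use the valuations~\eqref{eq:coverage}, and fix an allocation. Put $s_{ij}=|A_i\cap B_{ij}|/d^{\,n-1}$. Then $\sum_{i,j}s_{ij}\le d$ and $1-v_i(A_i)=\prod_j(1-s_{ij})$. We first show that few of the $s_{ij}$ can be close to $1$.

\smallskip\noindent\emph{Claim.} Let $0<\eta\le1/10$. Suppose that sets $H_i\subseteq[d]$ satisfy $|H_i|\le\eta d$, and that $s_{ij}>1-\eta$ for all $j\in H_i$. Then $\sum_i|H_i|\le4\eta d$.

\smallskip
Suppose otherwise, and put $a_i=|H_i|/d\le\eta$. Choose a set $J$ of agents such that $P=\sum_{i\in J}a_i$ lies in $(4\eta,5\eta]$. For a uniformly random good $x$, the events $E_i=\{x_i\in H_i\}$ are independent and have probabilities $a_i$. The events $E_i\cap\{x\in A_i\}$ are pairwise disjoint and have probabilities at least $(1-\eta)a_i$. By the Bonferroni inequality of order three,
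\[
(1-\eta)P\ \le\ \Pr\Big[\bigcup_{i\in J}E_i\Big]\ \le\ P-\frac{P(P-\eta)}2+\frac{P^3}6 .
\]
Dividing by $P$ gives $\eta\ge\frac{P-\eta}2-\frac{P^2}6>\frac{3\eta}2-\frac{25\eta^2}6>\eta$. This contradiction proves the claim.

Let $\eta_0=1/(16C)$, so that $\eta_0d=n/16\ge4C$. Applying the claim to sets $H_i$ of size at most one shows that at most $n/4$ agents have some $s_{ij}>1-\eta_0$. Also, at most $n/2$ agents have $\sum_js_{ij}>2C$. Let $G$ be the set of the remaining agents, so $|G|\ge n/4$.

For $i\in G$, put $H_i(\eta)=\{j:s_{ij}>1-\eta\}$. This set is empty for $\eta\le\eta_0$. For $\eta_0<\eta\le1/10$ it has at most $2C/0.9\le\eta d$ elements. The claim thus gives $\sum_{i\in G}|H_i(\eta)|\le4\eta d$ for all $\eta\in(0,1/10]$.

Now use the identity $-\ln(1-s)=\int_0^1\mathbf 1[s>1-\eta]\,\frac{d\eta}\eta$. The part of this integral over $[1/10,1]$ equals $-\ln(1-\min\{s,0.9\})$, which is at most $\frac{\ln10}{0.9}\,s\le2.6\,s$ by convexity. Hence
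\[
\sum_{i\in G}\sum_{j=1}^d-\ln(1-s_{ij})\ \le\ \int_0^{1/10}4\eta d\,\frac{d\eta}{\eta}+2.6\sum_{i,j}s_{ij}\ \le\ 3d .
\]
Some $i\in G$ therefore has $-\ln(1-v_i(A_i))\le3d/(n/4)=12C$.
\end{proof}

\section{Conclusion and Future Work}

An exact maximin guarantee survives the passage from matroid-rank valuations to all gross substitutes, once agents form a constant factor more bundles. It does not survive the further passage to submodular valuations. There, a loss of $\eps$ in value requires $\Theta(n\log(1/\eps))$ bundles when $n$ is large.

The main open question is the best constant in Theorem~\ref{thm:gs}. Our algorithm uses separate goods for an agent's base and for her picks, although one good could often serve both purposes. We do not know whether $d=n+o(n)$ suffices for gross substitutes, as it does for additive valuations~\cite{EG26}. It would also be interesting to combine the guarantee with Pareto efficiency in polynomial time. An efficient allocation meeting the guarantee always exists, since Pareto improvements preserve it, but Algorithm~\ref{alg:gs} need not return one.

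\section*{Appendix}
\appendix

\section{Proof of Lemma~\ref{lem:demand}}\label{app:demand}

The prices cancel in~\eqref{eq:gs}, so the inequality also holds for $v-p$. If both sets on its left maximize $v-p$, then so do both sets in a pair attaining the maximum on its right. Thus $\D$ has the following property.

\begin{quote}
(E) For all $X,Y\in\D$ and $g\in X\setminus Y$, either $X-g$ and $Y+g$ both belong to $\D$, or there is $h\in Y\setminus X$ such that $X-g+h$ and $Y+g-h$ both belong to $\D$.
\end{quote}

\noindent The proof uses only (E) and the fact that $\D$ is nonempty.

\paragraph{Part (a).} The family $\I$ is nonempty and closed under taking subsets. Let $U,U'\in\I$ with $|U|<|U'|$. We must find $g\in U'\setminus U$ with $U+g\in\I$.

Choose $X\supseteq U$ and $Y\supseteq U'$ in $\D$ whose symmetric difference is as small as possible. If some $g\in X\setminus Y$ were outside $U$, then (E) would replace $X$ by a member of $\D$ that still contains $U$ and is closer to $Y$. Hence $X\setminus Y\subseteq U\setminus U'$. By symmetry, $Y\setminus X\subseteq U'\setminus U$.

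If $X$ contains a good of $U'\setminus U$, we are done. Otherwise $Y\setminus X=U'\setminus U$, and so
\[
|Y\setminus X|=|U'\setminus U|>|U\setminus U'|\ge|X\setminus Y| .
\]
Thus $|Y|>|X|$. Among the sets $Y'\in\D$ with $Y'\subseteq X\cup Y$ and $|Y'|=|Y|$, choose one that minimizes $|Y'\setminus X|$. Since $|Y'|>|X|$, there is a good $g\in Y'\setminus X$. Apply (E) to $Y'$, $X$, and $g$. The second alternative would give $Y'-g+h\in\D$ with $h\in X\setminus Y'$, contrary to the choice of $Y'$. Therefore $X+g\in\D$. Now $g\in Y\setminus X=U'\setminus U$ and $U+g\subseteq X+g$, as required.

\paragraph{Part (b).} The family $\{[m]\setminus S:S\in\D\}$ also satisfies (E), as one sees by taking complements and interchanging $X$ and $Y$. By part (a), the sets that are disjoint from some member of $\D$ are the independent sets of a matroid. Let $\N$ be its dual. A set $W$ is spanning in $\N$ iff $[m]\setminus W$ is disjoint from some member of $\D$, that is, iff $W$ contains a member of $\D$.

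\paragraph{Part (c).} Fix $Y\in\D$ with $Y\subseteq W$. Among the sets $X\in\D$ containing $U$, choose one that minimizes $|X\setminus W|$. Suppose that there is a good $g\in X\setminus W$. Then $g\notin Y$ and $g\notin U$. By (E), the family $\D$ contains $X-g$, or it contains $X-g+h$ for some $h\in Y\subseteq W$. Either set contains $U$ and has fewer goods outside $W$ than $X$ does, a contradiction. Hence $U\subseteq X\subseteq W$. \qed

\section{Implementing Algorithm~\ref{alg:sub} by Sampling}\label{app:sampling}

Let $Q_\ell$ denote the first $\ell$ goods in a random order of $Q$. By monotonicity,
\[
T_i(\theta,A,Q)=\sum_{\ell=0}^{|Q|}\Pr\big[v_i(A\cup Q_\ell)<\theta\big].
\]
Put $\delta=1/(8n(m+1))$. Draw $N$ independent orders of $Q$, and let $\widehat T_i$ be the same expression with empirical frequencies in place of probabilities. Apply the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas90} to each of the at most $m+1$ terms. It shows that $|\widehat T_i-T_i|\le\delta$ for all $\theta$ simultaneously, except with probability at most
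\[
2(m+1)\exp\big(-2N\delta^2/(m+1)^2\big).
\]
We use fresh samples for each of the at most $n+nm^2$ estimates that the algorithm needs. A polynomial value of $N$ makes all of them accurate with probability at least $1-2^{-m}$. Assume that this happens.

In Line~\ref{line:thresholds}, take $\theta_i$ to be the largest number with $\widehat T_i(\theta_i,\emptyset,[m])\le c_i+\delta$. It is one of the sampled values, so it can be found by enumeration. By Lemma~\ref{lem:hitting}, we still have $\theta_i\ge(1-\eps)\mu_i(d_i)$. Moreover, the true initial potential is at most $m+2n\delta$.

In the loop, choose the good that minimizes the estimated potential. Its true potential exceeds the minimum by at most $2n\delta$. By Lemma~\ref{lem:step} and induction, after $t\le m$ iterations we have
\[
\Phi\le|Q|+2n\delta(t+1)\le|Q|+\tfrac14 .
\]
So the hypothesis $\Phi<|Q|+1$ of Lemma~\ref{lem:step} holds throughout, and the algorithm ends with $v_i(A_i)\ge\theta_i$ for every agent. \qed

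\end{document}
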